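\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assume}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof that First and Second Price Auctions\\
are not Auto-bidding Incentive Compatible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An advertiser who uses auto-bidding reports a budget or a target
cost-per-acquisition to an agent, which then bids for it. Alimohammadi, Mehta
and Perlroth proved that under both the first price auction (FPA) and the
second price auction (SPA), an advertiser can profit from a false report. We
prove their theorem with one Lagrangian inequality and one $2\times3$ table of
values. The same table serves both auctions and both kinds of constraint. We
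take an equilibrium of a symmetric market in which one advertiser wins more and
pays less, exchange the two advertisers' roles, and rescale the bids.

We also examine their extension to symmetric, scale-invariant truthful
auctions. It holds with a single exception if agents may bid on queries that
they do not value. When all values are positive it fails: allocating in
proportion to a small power of the bids makes truthful reporting optimal.
\end{abstract}

\section{Introduction}

In auto-bidding, an advertiser hands one number to a software agent, either a
budget or a target cost-per-acquisition (tCPA). The agent bids in many query
auctions and collects as much value as that number allows. Since the agents
compete with each other, a change in one report can move the whole bidding
equilibrium. An auction is \emph{auto-bidding incentive compatible} (AIC) if no
advertiser can profit from this effect by stating a false constraint.

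Alimohammadi, Mehta and Perlroth \cite{AMP} introduced this notion. Their main
result is that neither FPA nor SPA is AIC, for budgets as well as for targets.
Their proof starts from the reports and solves for the equilibrium. It
characterizes best responses, derives an implicit equation for the ratio of two
bid multipliers, and solves a differential equation to find values for which
this ratio is not monotone in the reports. Two further arguments carry the
result from budgets to targets and from FPA to SPA.

We go in the opposite direction: we choose the multipliers and read off the
reports. The reports in our example are ones for which the chosen bids are
optimal by a one-line calculation, so no equilibrium has to be solved for.

\subsection{Main Results}

Theorem~\ref{thm:main} is the main result of \cite{AMP} (Theorems 2.1, 4.1 and
5.6 there).\footnote{Statement numbers refer to the arXiv version of
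\cite{AMP}.} It covers FPA and SPA, budgets and targets, and any number
$n\ge2$ of advertisers, and it uses the same kind of equilibria as \cite{AMP}.
Its entire proof is Section~\ref{sec:proof}, which relies on no outside result.

Section~\ref{sec:truthful} is not needed for that proof. It concerns the
further claim \cite[Theorem 5.8]{AMP} that no symmetric, scale-invariant
truthful auction that always allocates is AIC. This claim needs qualification,
and Table~\ref{tab:results} lists what we prove about it.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Query auction & Conclusion & Theorem\\
\midrule
FPA and SPA & Not AIC & \ref{thm:main}\\
Truthful, other than the uniform lottery & Not AIC & \ref{thm:all}\\
Truthful, nonzero payments of order $o(\sqrt{\text{bid}})$
  & Not AIC, even with uniform bids & \ref{thm:uniform}\\
Proportional to a small power of the bids
  & AIC when values are positive & \ref{thm:power}\\
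\bottomrule
\end{tabular}
\caption{Results. Truthful auctions are subject to Assumption~\ref{ass}.}
\label{tab:results}
\end{table}

\subsection{Related Work}

The model and the main theorem are due to \cite{AMP}. So is the observation
that FPA can reproduce the prices of SPA, which we use in Step 2. That paper
also treats SPA with discrete queries, through separate examples for budgets
and for targets. Aggarwal, Badanidiyuru and Mehta \cite{ABM} formulated the
auto-bidder's problem and showed by duality that uniform bidding, meaning a
fixed multiple of the value on each query, is essentially optimal in truthful
auctions. We need only the easy half of duality, which goes back to Everett
\cite{Everett}.

A second line of work studies multiple equilibria in SPA. Conitzer, Kroer,
Sodomka and Stier-Moses \cite{CKSS} give small markets with several pacing
equilibria, and one in which misreporting values pays. Our instance is in the
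spirit of their examples, in which two bidders can trade places. Li and Tang
\cite{LT} show that lowering a target can help an advertiser in SPA.

Closest to our question, Liaw and Zhu \cite{LZ} stress that AIC compares the
worst equilibrium after a truthful report with the best one after a misreport.
They prove that SPA with targets satisfies two weaker notions. Like \cite{AMP},
we make no claim against those weaker notions. Feng, Lucier and Slivkins
\cite{FLS} study the efficiency of the game in which budgets are chosen
strategically.

\section{Warm Up: Winning More and Paying Less}

Consider SPA with two advertisers and three queries, valued as in
Table~\ref{tab:values}.

\begin{table}[h]
\centering
\begin{tabular}{c|ccc}
 & $Q_1$ & $Q_2$ & $Q_3$\\\hline
$v_1$ & 8 & 1 & 2\\
$v_2$ & 2 & 1 & 8
\end{tabular}
\caption{The instance.}
\label{tab:values}
\end{table}

Let advertiser 1 bid its values and advertiser 2 bid twice its values. Then
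advertiser 1 gets value $8$ and pays $4$, while advertiser 2 gets value $9$ and
pays only $3$. Each buys the queries that are cheapest per unit of value, so
this is an equilibrium for the budgets $(4,3)$.

The market is symmetric. Exchanging roles therefore gives an equilibrium for
the budgets $(3,4)$, in which advertiser 1 gets value $9$. Multiplying all bids
by $3/4$ keeps the allocation and gives an equilibrium for the budgets
$(9/4,3)$. Advertiser 2's budget is back at $3$, and advertiser 1 has gained by
reporting $9/4$ instead of $4$. The proof in Section~\ref{sec:main} is this
argument, written so that it also covers FPA and targets.

\section{Model}

We use the continuous-query model of \cite{AMP}. The queries form a bounded
interval $Q$ with Lebesgue measure; its length is only a normalization.
Advertiser $a\in\{1,\dots,n\}$ has an integrable value function $v_a\ge0$. Each
query is sold by its own auction. In FPA and SPA a highest bidder wins, and
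pays the highest or the second highest bid respectively. Given the bids, let
$x_a(q)$ be the probability that $a$ wins $q$ and let $p_a(q)$ be its expected
payment. Its total value and spend are
\[
V_a=\int_Q v_a(q)x_a(q)\,dq,\qquad P_a=\int_Q p_a(q)\,dq .
\]

\subsection*{Auto-bidders}
The auto-bidder of $a$ chooses a measurable bid function $b_a\ge0$ to maximize
$V_a$ subject to
\begin{equation}\label{eq:con}
P_a\le B_a+T_aV_a .
\end{equation}
A \emph{budget-advertiser} reports $B_a>0$ and has $T_a=0$. A
\emph{tCPA-advertiser} reports $T_a>0$ and has $B_a=0$. A report is
\emph{tight} if \eqref{eq:con} holds with equality. A bid profile is an
\emph{equilibrium} for given reports if each auto-bidder's bids are optimal
among all bid functions, given the other bids. As in \cite{AMP}, the way ties
are broken is part of the equilibrium. Remark~\ref{rem:ties} shows how to avoid
this convention.

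\subsection*{Advertisers and Incentive Compatibility}
An advertiser's payoff is $V_a$ if its true constraint holds, and $-\infty$
otherwise.

\begin{definition}[AIC]\label{def:aic}
An auction is AIC if, in every instance and for all reports of the other
advertisers, an advertiser's payoff in any equilibrium after its truthful
report is at least its payoff in any equilibrium after a misreport.
\end{definition}

This is the condition that the proofs in \cite{AMP} refute; see also \cite{LZ}.
The definition in \cite{AMP} is worded in terms of subgame perfect equilibria,
and Appendix~\ref{app:spe} embeds our example in one.

\section{First and Second Price Auctions}\label{sec:main}

\begin{theorem}\label{thm:main}
In any setting with two or more budget-advertisers, or two or more
tCPA-advertisers, neither FPA nor SPA is AIC.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

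Let advertisers 1 and 2 have the same kind of constraint. Any further
advertisers get zero values and bid zero, which is optimal for them. Step 1
gives a test for optimality, Step 2 gives bids that pass it, and Step 3 applies
them to Table~\ref{tab:values}.

\subsection*{Step 1: A Test for Best Responses}

\begin{lemma}\label{lem:test}
Fix the other advertisers' bids and a number $\mu>T_a$. If the bid of $a$
maximizes $\mu v_a(q)x_a(q)-p_a(q)$ on every query and its report is tight,
then its bids are optimal.
\end{lemma}

\begin{proof}
Suppose other bids give value $V'>V_a$ and spend $P'$. Integrating over the
queries gives $\mu V'-P'\le\mu V_a-P_a$. Hence
\[
P'\ \ge\ P_a+\mu(V'-V_a)\ >\ P_a+T_a(V'-V_a)\ =\ B_a+T_aV',
\]
so those bids violate \eqref{eq:con}.
\end{proof}

\subsection*{Step 2: Bids from Multipliers}

Choose any $\mu_1,\mu_2>0$ and put $w_a=\mu_av_a$. In SPA, let advertiser $a$
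bid $w_a$. In FPA, let both bid $\min(w_1,w_2)$, with the tie going to the
larger $w_a$. In both auctions the larger of $w_1,w_2$ wins, at a price equal
to the smaller.

These bids maximize $w_ax_a-p_a$ on every query. Indeed, against a rival bid
$t$, winning costs at least $t$, so no bid achieves more than $\max(w_a-t,0)$.
The winner achieves $w_a-t\ge0$, and the loser achieves $0$ and has $w_a\le t$.
By Lemma~\ref{lem:test}, the bids form an equilibrium for any tight reports
with $T_a<\mu_a$.

\subsection*{Step 3: The Instance}

Let $Q$ consist of three unit intervals, on which $v_1=(8,1,2)$ and
$v_2=(2,1,8)$. For any $\lambda>0$, Step 2 gives the following two outcomes.
\[
\begin{array}{c|c|c|c|c|c}
(\mu_1,\mu_2) & \text{winners} & \text{prices} & (V_1,V_2)
  & \text{tight budgets} & \text{tight targets}\\\hline
(1,2) & 1,2,2 & 4,\ 1,\ 2 & (8,9) & (4,\ 3) & (1/2,\ 1/3)\\
(2\lambda,\lambda) & 1,1,2 & 2\lambda,\ \lambda,\ 4\lambda & (9,8)
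  & (3\lambda,\ 4\lambda) & (\lambda/3,\ \lambda/2)
\end{array}
\]
Each target is below the corresponding multiplier, so both rows are equilibria,
for their budgets and for their targets. Let the first row give the true
constraints.
\begin{itemize}
\item For budgets take $\lambda=3/4$. The second row is an equilibrium for the
reports $(9/4,\,3)$.
\item For targets take $\lambda=2/3$. The second row is an equilibrium for the
reports $(2/9,\,1/3)$.
\end{itemize}
In both cases advertiser 2's report is unchanged. Advertiser 1 reports a
stricter constraint than its true one, so the true one still holds, and its
payoff rises from $8$ to $9$. \qed

\subsection{Remarks on the Instance}

\begin{remark}[Discrete queries and monotone ratios]
Treating each interval as one indivisible query only removes deviations, so the
proof also works with discrete queries. The continuous instance in \cite{AMP}
has a strictly monotone ratio $v_1/v_2$. To obtain this, take $Q=[0,3]$ and
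replace $v_1(q)$ by $v_1(q)-\varepsilon q$. For small $\varepsilon>0$ the
winners do not change. The other entries of the table, and the $\lambda$ that
restores advertiser 2's report, move by $O(\varepsilon)$, so the conclusion
stands.
\end{remark}

\begin{remark}[Ties]\label{rem:ties}
The SPA equilibria of Step 3 have no ties. In FPA, ties can be removed by
Blume's device for Bertrand competition \cite{Blume}, if random bids are
allowed. Let $W>w$ be the two scaled values of a query; in Step 3 we always
have $W\ge2w$. Let the winner bid $w$ and the loser bid uniformly at random in
$[0,w)$. The outcome is unchanged, and the loser's bids remain optimal. A bid
$b\le w$ earns the winner $(W-b)b/w$, which increases on $[0,w]$, and a higher
bid only costs more. So Lemma~\ref{lem:test} applies under every tie-breaking
rule.
\end{remark}

\begin{remark}[The gain is unbounded]
For large $k$ take $v_1=(2,k,k)$ and $v_2=(1,2k,k^4)$. The multipliers $(1,1)$
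give $(V_1,V_2)=(2,2k+k^4)$ and $(P_1,P_2)=(1,2k)$. The multipliers
$(\lambda k^2,\lambda)$ give $(V_1,V_2)=(k+2,k^4)$ and
$(P_1,P_2)=\lambda(2k+1,k^3)$. Advertiser 2's report is restored by
$\lambda=2/k^2$ for budgets and by $\lambda=2k/(k^3+2)$ for targets. Thus
advertiser 1 raises its value from $2$ to $k+2$ while its spend falls from $1$
to $O(1/k)$.
\end{remark}

\section{Truthful Auctions}\label{sec:truthful}

We now write $x_a(\mathbf b)$ and $p_a(\mathbf b)$ for the allocation and
payment at a bid vector $\mathbf b$. The auctions considered in
\cite[Section 5]{AMP} are the following.

\begin{assume}\label{ass}
The auction is truthful in Myerson's form \cite{Myerson}: $x_a$ is
non-decreasing in $b_a$, and
\[
p_a(\mathbf b)=b_ax_a(\mathbf b)-\int_0^{b_a}x_a(z,\mathbf b_{-a})\,dz .
\]
Moreover, $\sum_ax_a=1$, the rule is symmetric in the advertisers, and
$x_a(\lambda\mathbf b)=x_a(\mathbf b)$ for all $\lambda>0$.
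\end{assume}

It follows that $p_a(\lambda\mathbf b)=\lambda p_a(\mathbf b)$. By
truthfulness, the uniform bids $\mu_av_a$ maximize $\mu_av_ax_a-p_a$ on every
query, so Lemma~\ref{lem:test} applies to them. The proofs for this section are
in Appendix~\ref{app:truthful}.

\subsection{Auctions that are not AIC}

Theorem 5.8 of \cite{AMP} states that no auction satisfying
Assumption~\ref{ass} is AIC. The \emph{uniform lottery} $x_a\equiv1/n$ is an
exception, since it ignores the bids and charges nothing. Under
Definition~\ref{def:aic} it is the only one.

\begin{theorem}\label{thm:all}
Let $n\ge2$, with any kinds of constraint. An auction satisfying
Assumption~\ref{ass} is AIC if and only if it is the uniform lottery.
\end{theorem}

The proof uses equilibria in which auto-bidders bid on queries that are
worthless to them. For many auctions the exchange of roles from
Section~\ref{sec:main} avoids such bids. Write $p(z)=p_1(z,1,0,\dots,0)$.

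\begin{theorem}\label{thm:uniform}
Suppose that Assumption~\ref{ass} holds, $p\not\equiv0$, and
$\liminf_{z\to\infty}p(z)/\sqrt z=0$. If two advertisers have the same kind of
constraint, then AIC is violated by equilibria in which all bids are uniform.
For $n=2$ all values can be taken positive.
\end{theorem}

\subsection{An Auction that is AIC for Positive Values}

The growth condition cannot be dropped. For $\alpha>0$, the
\emph{$\alpha$-power auction} uses Tullock's contest rule \cite{Tullock}
\[
x_a(\mathbf b)=\frac{b_a^\alpha}{\sum_jb_j^\alpha},\qquad x_a(\mathbf 0)=\frac1n,
\]
together with Myerson's payments. It satisfies Assumption~\ref{ass}.

\begin{theorem}\label{thm:power}
Let $n\ge2$ and let all values be positive. Suppose that $\alpha<1/4$, or that
$\alpha<1/2$ and all advertisers have budgets. Then the $\alpha$-power auction
has exactly one equilibrium for each profile of reports, up to null sets, and
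no advertiser gains by misreporting.
\end{theorem}

For this auction $p'(z)=\alpha z^\alpha/(1+z^\alpha)^2$, so
Theorem~\ref{thm:uniform} applies when $\alpha>1/2$. For two budget-advertisers
with positive values, the threshold is therefore $\alpha=1/2$.

Theorem~\ref{thm:power} shows that the uniform-bidding argument given for
\cite[Theorem 5.8]{AMP} cannot work for all the auctions it addresses. That
argument integrates an inequality between two logarithmic derivatives and omits
the constant of integration. The gap does not affect the results of \cite{AMP}
on FPA and SPA.

\appendix

\section{A Subgame Perfect Equilibrium with Misreporting}\label{app:spe}

We show that the misreport in Step 3 is played in a subgame perfect equilibrium
of the two-stage game. Let $\rho$ be the ratio of advertiser 1's report to
advertiser 2's.

Whenever $\rho\le3/2$, there is an equilibrium with tight reports and
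$V_1\le8$. Scaling the multipliers scales both reports, so it is enough to
realize each such ratio by Step 2. The multipliers $(1,4)$ give $w_1=w_2$ on
$Q_1$. Awarding a fraction $t$ of $Q_1$ to advertiser 1 gives $V_1=8t$ and
$(P_1,P_2)=(8t,11-8t)$.
\begin{itemize}
\item For budgets, $t\in(0,1]$ realizes every $\rho\le8/3$.
\item For targets with $\rho<1$, the choice $t=0$ makes the reports $(\rho,1)$
tight.
\item For targets with $1\le\rho\le3/2$, use the multipliers $(1,4\rho/3)$
instead. They give $V_1=8$ and tight reports $(\rho/3,1/3)$.
\end{itemize}
By symmetry, whenever $\rho\ge2/3$ there is an equilibrium with tight reports
and $V_2\le8$. In particular, every pair of reports has an equilibrium in which
both are tight.

Now let the advertisers make the reports of the second row in Step 3, followed
by that row's bids, for payoffs $(9,8)$. After the truthful pair of reports,
use the first row. After any other pair, use an equilibrium with tight reports.
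If only advertiser 1 has deviated, to a report below its true constraint, then
$\rho\le3/2$ and we choose $V_1\le8$. If only advertiser 2 has deviated, to a
report below its true constraint, then $\rho\ge2/3$ and we choose $V_2\le8$. A
tight report above the true constraint yields payoff $-\infty$ or $0$. So no
deviation is profitable, and truthful reporting is strictly worse for
advertiser 1.

\section{Proofs for Section~\ref{sec:truthful}}\label{app:truthful}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The uniform lottery is clearly AIC, so consider any other auction. Let
$\gamma=x_1(1,\mathbf 0)\ge x_1(0,\mathbf 0)=1/n$. There is a vector $\beta$ of
rival bids with $x_1(1,\beta)\ne\gamma$. Otherwise every positive bid would win
with probability $\gamma$, equal bids would give $\gamma=1/n$, and monotonicity
together with $\sum_ax_a=1$ would force $x_a\equiv1/n$.

Take $n$ unit intervals, where $Q_a$ is worth $1$ to advertiser $a$ and $0$ to
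the others. Each advertiser bids $1$ on its own interval, and for $a\ne1$
nobody else bids on $Q_a$. Every $a\ne1$ then gets its maximum value $\gamma>0$
for free. Any bounded bids that it places on $Q_1$ are thus optimal if its
report is large enough, and we fix such reports. We describe two equilibria.

In $E_0$, the rivals bid zero on $Q_1$. Then $V_1=\gamma$ and $P_1=0$, and this
is an equilibrium for every report of advertiser 1.

In $E_1$, the rivals bid $\beta$ on $Q_1$. If $x_1(\cdot,\beta)$ is constant on
$(0,\infty)$, this is again an equilibrium for every report, now with
$V_1\ne\gamma$. If it is not constant, then $0<p_1(z,\beta)<z\,x_1(z,\beta)$
for some large $z$. In that case let the rivals bid $\beta/z$ on a part of
$Q_1$ of positive measure, small enough that still $V_1\ne\gamma$. Then
$0<P_1<V_1$, and Lemma~\ref{lem:test} with $\mu=1$ gives an equilibrium for the
tight report.

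In either case $E_1$ is an equilibrium for some report $c$, with
$V_1\ne\gamma$. If $V_1<\gamma$, an advertiser with true constraint $c$ gains
by reporting $c/2$ and moving from $E_1$ to $E_0$. If $V_1>\gamma$, one with
true constraint $2c$ gains by reporting $c$ and moving from $E_0$ to $E_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Advertisers other than 1 and 2 get zero values and bid zero. Put
$g(z)=x_1(z,1,0,\dots,0)$. A bid $b$ against a rival bid $b'>0$ wins with
probability $g(b/b')$ and pays $b'p(b/b')$. The function
$p(z)=\int_0^z(g(z)-g(y))\,dy$ is non-decreasing, and $g$ is not constant on
$(0,\infty)$ because $p\not\equiv0$. Also $s\,p(1/s)\le g(1/s)-g(0+)\to0$ as
$s\to\infty$. So we can fix $s$ with $p(s)>s\,p(1/s)$ and $g(s/2)>0$.

On three unit intervals take $v_1=(sr,\varepsilon,1)$ and
$v_2=(1,\varepsilon,sr)$, with multipliers $(1,r)$ and $r>1$. Monotonicity of
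$g$ gives
\[
V_2-V_1\ge\varepsilon\bigl(g(r)-g(1/r)\bigr),
\]
and the payments satisfy
\[
P_1\ge r\,p(s),\qquad P_2=rs\,p(1/s)+\varepsilon p(r)+p(sr^2).
\]
Choose $r$ so large that $g(r)>g(1/r)$, and such that
$p(sr^2)/r<p(s)-s\,p(1/s)$. The growth condition allows this. For small
$\varepsilon>0$ we then have $V_2>V_1$ and $P_1>P_2>0$. Hence the tight reports
satisfy $c_1>c_2>0$, whether they are budgets or targets. Since $g(s/2)>0$,
Myerson's formula gives $P_a<\mu_aV_a$ for both advertisers. By
Lemma~\ref{lem:test} we have an equilibrium for $(c_1,c_2)$.

Exchange the roles and multiply all bids by $c_2/c_1$. This gives an
equilibrium for $(c_2^2/c_1,\,c_2)$, in which advertiser 1 reports less than
$c_1$ and gets value $V_2>V_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
\emph{Every equilibrium is uniform and tight.} Fix an equilibrium and an
advertiser $a$, and let $S$ be the set of queries on which some rival's bid is
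positive. Outside $S$ a positive bid wins surely and for free, so $b_a>0$
almost everywhere there. On $S$ the allocation is strictly increasing in $b_a$,
so $\mu v_a$ is the unique maximizer of $\mu v_ax_a-p_a$. Suppose that $S$ has
positive measure.

No optimal bid function leaves slack in \eqref{eq:con}. Otherwise we could gain
value by adding $1$ to the bids on a small subset of $S$ on which they are
bounded.

Next, $b_a/v_a$ is almost everywhere constant on $S$. If not, then for some
$\mu>0$ both $\{b_a<\mu v_a\}$ and $\{b_a>\mu v_a\}$ meet $S$ in positive
measure. Switch to the bid $\mu v_a$ on a part of each of these two subsets of
$S$. As the measure is atomless, the parts can be chosen with positive measure
and so that the changes in value cancel. Then $\mu V_a-P_a$ strictly increases,
so we have an optimal bid function with slack, a contradiction.

The constant is positive. Otherwise $P_a=0$, and tightness forces $B_a=0$ and
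$V_a=0$, although bidding $T_av_a$ is feasible and has positive value. Thus
every advertiser's bid is positive almost everywhere. So $S$ has full measure
for every $a$, all reports are tight, and $b_a=e^{\delta_a}v_a$ for some
$\delta\in\mathbb R^n$. Conversely, any such bids have $P_a<e^{\delta_a}V_a$,
so by Lemma~\ref{lem:test} they form an equilibrium for their tight reports
$c(\delta)$.

\emph{Existence and uniqueness.} Put
$y_a=b_a^\alpha/\sum_{j\ne a}b_j^\alpha$ and $\psi(y)=y/(1+y)^2$. Then
\[
x_a=\frac{y_a}{1+y_a},\qquad
p_a=\int_0^{b_a}z\,\partial_zx_a(z,\mathbf b_{-a})\,dz
   =\alpha b_a\int_0^1\psi(u^\alpha y_a)\,du .
\]
If $\delta$ moves by $M$ in the maximum norm, each $\log y_a$ moves by at most
$2\alpha M$. Both $\log\frac{y}{1+y}$ and $\log\psi(y)$ are $1$-Lipschitz in
$\log y$. So $\log V_a$ and $\log P_a-\delta_a$ each move by at most
$2\alpha M$. Since $c_a$ is $P_a$ or $P_a/V_a$, we obtain
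\[
\log c(\delta)=\delta+F(\delta),
\]
where $F$ has Lipschitz constant at most $4\alpha$, and at most $2\alpha$ if
all advertisers have budgets. By hypothesis $F$ is a contraction. Banach's
fixed point theorem now gives exactly one $\delta$ for each profile of reports.

\emph{Incentives.} Reporting above the true constraint violates it, because the
report is tight and the value is positive. Suppose instead that advertiser 1
alone lowers its report, and that $\delta$ moves to $\delta'$. Take $a$ with
$|\delta'_a-\delta_a|=\|\delta'-\delta\|_\infty>0$. Since $F$ is a contraction,
$\log c_a(\delta')-\log c_a(\delta)$ is nonzero and has the sign of
$\delta'_a-\delta_a$. Hence $a=1$ and $\delta'_1<\delta_1$, and so
$\delta'_1-\delta_1\le\delta'_j-\delta_j$ for all $j$. Therefore $y_1$
increases on no query, and advertiser 1 does not gain.
\end{proof}

\end{document}
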